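\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\title{\bf Self-Calibration at the Information-Theoretic Limit\\ via a Normalized Spectral Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensor with an unknown gain distorts everything it measures. \emph{Self-calibration} seeks the gains and the signal at the same time. For three bilinear models, Ling and Strohmer showed that linear algebra solves this problem once the measurements outnumber the unknowns by a polylogarithmic factor. We sharpen their guarantees for every model and ensemble they consider. For Gaussian sensing matrices we reach the exact threshold: a normalized spectral method is stable whenever the number of unknowns is at most $1-\eps$ times the number of measurements. For balanced signals its error is $O(1/\eps)$ times the relative $\ell_2$-norm of the noise, which may be adversarial. For a signal of length $n$ seen by $m$ Fourier or Hadamard sensors through random sign masks, $O(n/m+\log(m+n))$ masks suffice, and $\Omega(n/m+\log n)$ are necessary. For blind deconvolution with diverse Hadamard-coded inputs, the right number of inputs is of order $m\log m/(m-n)$. For repeated Gaussian measurements in white noise, the method matches the Cram\'er--Rao bound at small noise levels.
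\end{abstract}

\section{Introduction}

Sensors drift, and recalibrating them against a known reference is often impractical. The alternative is to infer the calibration from the data themselves. When $m$ sensors with unknown complex gains each take $p$ measurements, the data have the form
\begin{equation}\label{eq:model}
Y=D\,\A x_0+E\in\CC^{m\times p}.
\end{equation}
Here $\A$ is a known linear map, $D$ is an unknown diagonal matrix, $x_0$ is the unknown signal and $E$ is noise. The problem is bilinear, but in the absence of noise it is linear in $(D^{-1},x_0)$.

Ling and Strohmer~\cite{LS} built a recovery theory on this observation, for three choices of $\A$. Their sampling conditions lose between two and four logarithmic factors, and they point out that their error bound is not optimal. This leaves a basic question. Is self-calibration stable as soon as it is possible at all? For Gaussian matrices we show that it is, with an arbitrarily small relative margin. For random masks one logarithm is needed, and we show that one is enough.

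\subsection{State of the art}

The linearization goes back at least to Balzano and Nowak~\cite{BN} and was used by Bilen et al.~\cite{BPGD}. The closest work to ours is~\cite{LS}, whose conditions are listed in the table below. Its error bounds involve the largest noise level of any single sensor and the dynamic range of the gains.

For repeated measurements of one signal, Cambareri and Jacques~\cite{CJ} analyze gradient descent with sub-Gaussian matrices and positive gains. They need $mp\gtrsim(m+n)\log^2(m(p+n))$. Random masks were treated through lifting by Bahmani and Romberg~\cite{BR}, and more recently by Li and Xia~\cite{LX}. Ahmed and Demanet~\cite{AD} study a convex program for diverse inputs, with polylogarithmic oversampling.

For multiple snapshots, Li, Lee and Bresler~\cite{LLB1} found the exact threshold for generic uniqueness; see~\cite{KK} for general bilinear maps. These uniqueness results give no error bound. The power method of~\cite{LLB2} does have one, but it loses logarithmic factors and assumes nearly flat gains and entrywise bounded noise. Sch\"ulke et al.~\cite{SCKZ} compare message passing numerically with the counting bound. We are not aware of an earlier stability theorem that reaches the counting threshold in any of the three models.

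A parallel question concerns phase retrieval from coded diffraction patterns. There Gross, Krahmer and Kueng~\cite{GKK} proved a logarithmic lower bound on the number of masks, and Huang and Li~\cite{HL} recently matched it. In that problem the magnitudes of the measurements are known, whereas here the gains hide them.

\subsection{Our contributions}

The table summarizes the sampling conditions. Models I--III are defined in Section~\ref{s:setup}. In this table the $p$ signals of Models II and III have equal norms, and in Model III they are orthogonal. The symbol $L$ stands for a logarithm of the problem size.

\begin{center}\small
\begin{tabular}{l|l|l|l}
Setting & Sufficient in~\cite{LS} & Sufficient here & Necessary\\ \hline
I, Gaussian & $p\gtrsim(1+n/m)L^2$ & $m+n\le(1-\eps)mp$ & $m+n-1\le mp$\\
I, masks & $p\gtrsim(1+n/m)L^2$ & $p\gtrsim n/m+\log(m+n)$ & $p\gtrsim n/m+\log n$\\
II, Gaussian & $(1/p+n/m)L^2\lesssim1$ & $m+np\le(1-\eps)mp$ & $m+np-1\le mp$\\
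II, masks & $(1/p+n/m)L^4\lesssim1$ & $p\gtrsim m\log m/(m-n)$ & the same (Hadamard)\\
III, Gaussian & $(1/p+n/m)L^2\lesssim1$ & $m+np\le(1-\eps)mp$ & $m+np-1\le mp$
\end{tabular}
\end{center}

For instance, two snapshots give stable calibration of arbitrarily many sensors if $n\le0.49m$. All our error bounds are linear in the $\ell_2$-norm of the calibrated noise $D^{-1}E$ and do not otherwise depend on the gains.

The estimator differs from the spectral method of~\cite{LS} only in its normalization, which lets us eliminate the gains exactly. This is the classical idea of variable projection~\cite{GP}. The analysis relies on two results that postdate~\cite{LS}: the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel~\cite{BBvH}, and Tropp's Gaussian comparison theorem~\cite{Tropp}. The use of one-sided concentration and of coupon-collector lower bounds for masks follows the spirit of~\cite{GKK}.

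\subsection{Notation and outline}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. The matrix $R_I$ consists of the rows of $R$ indexed by $I\subset[m]=\{1,\dots,m\}$. The orthogonal projections onto $\CC u$ and $u^\perp$ are $P_u$ and $P_u^\perp$. A \emph{standard Gaussian} matrix has independent $\mathcal{CN}(0,1)$ entries. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout, $m,n\ge2$ and $0<\eps<1$.

Section~\ref{s:setup} describes the models and the method. Section~\ref{s:main} states the results, and Section~\ref{s:proofs} proves them. The probabilistic tools are collected in the Appendix.

\section{Problem setup: Three models and one estimator}\label{s:setup}

\subsection{The three models}

Let $A_1,\dots,A_p,A$ be $m\times n$ matrices. The models of~\cite{LS} differ in the $l$-th column of $\A x$.

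\paragraph{Model I: repeated measurements.} The signal is $x\in\CC^n$, and the column is $A_lx$.

\paragraph{Model II: diverse inputs.} The signal is $x=(x_1,\dots,x_p)\in\CC^{np}$, and the column is $A_lx_l$.

\paragraph{Model III: multiple snapshots.} This is Model II with $A_1=\dots=A_p=A$. We identify $x$ with the $n\times p$ matrix whose columns are the $x_l$.

\medskip
As in~\cite{LS}, $D=\diag(d)$ is invertible, and we put $s_0=(1/d_i)_{i\le m}$. The scaling ambiguity lets us assume $\|x_0\|=1$. Define
\[
Z=\A x_0,\qquad F=D^{-1}E,\qquad \eta=\|F\|_F/\|Z\|_F .
\]
We regard the $i$-th rows of $Y,Z,F,\A x$ as vectors $y_i,z_i,f_i,\A_ix\in\CC^p$, so that $y_i=d_i(z_i+f_i)$.

We call $x_0$ \emph{identifiable} if every solution $(s,x)$ of $\diag(s)Z=\A x$ is a multiple of $(\one,x_0)$. If this fails, perturbing $(\one,x_0)$ along another solution gives a different factorization of the same noiseless data.

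\subsection{Normalized spectral method}

We minimize $\|\diag(s)Y-\A x\|_F$ subject to $\|x\|=1$, leaving $s$ unconstrained. The minimization over $s$ is explicit. With $\T_Yx=(P^\perp_{y_i}\A_ix)_{i\le m}$, the solution is
\begin{equation}\label{eq:est}
\hat x\in\operatorname*{argmin}_{\|x\|=1}\|\T_Yx\|,\qquad \hat s_i=\frac{y_i^*\A_i\hat x}{\|y_i\|^2},
\end{equation}
where $\hat s_i=0$ if $y_i=0$. Thus $\hat x$ is a least singular vector of $\T_Y$. Applying $\T_Y$ costs one application of $\A$ and $O(mp)$ further operations. If $E=0$ and $x_0$ is identifiable, then~\eqref{eq:est} is exact up to scaling.

With $\alpha=x_0^*\hat x$, we measure the error by
\[
\Err=\max\Big\{\|\hat x-\alpha x_0\|,\ \frac{\|\diag(\hat s-\alpha s_0)Y\|_F}{\|Z\|_F}\Big\}.
\]
The first term is $\sin\angle(\hat x,x_0)$. The second is the $\ell_2$-norm of the relative gain errors $\hat s_id_i-\alpha$, with weights $\|z_i+f_i\|/\|Z\|_F$. Some weighting is needed, since a sensor that sees almost no signal says almost nothing about its gain.

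\begin{remark}
The spectral method of~\cite{LS} normalizes the pair $(s,x)$. The second smallest singular value of its noiseless matrix is at most the second smallest of the numbers $|d_i|\|z_i\|$; to see this, take $x=0$ and $s$ supported on two sensors. For Gaussian matrices, unit gains and fixed $p$, this quantity tends to $0$ as $m\to\infty$. The normalization in~\eqref{eq:est} removes this obstruction.
\end{remark}

\subsection{A convex variant}

For masks, our guarantee for~\eqref{eq:est} asks, like that of~\cite{LS}, that no single sensor be overwhelmed by noise. This hypothesis can be dropped at the price of a semidefinite program. Given $b>0$, solve
\begin{equation}\label{eq:sdp}
\min_X\ \tr(\T_YX\T_Y^*)\quad\text{subject to}\quad X\succeq0,\quad \tr X=1,\quad \tr(\A_iX\A_i^*)\le b\ \ (i\le m).
\end{equation}
Then let $\hat x$ be a leading unit eigenvector of a minimizer, and define $\hat s$ as in~\eqref{eq:est}.

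\section{Theoretical results}\label{s:main}

The signal $x_0$ is fixed and the sensing matrices are random. Except in Theorem~\ref{thm:white}, each error bound holds simultaneously for all gains and all noise satisfying the stated condition. In particular, the noise may depend on $\A$. The estimator is~\eqref{eq:est} unless we say otherwise.

\subsection{Self-calibration via repeated measurements}

A \emph{mask} is a diagonal matrix $M_l$ with independent uniform $\pm1$ entries. The matrices belonging to different $l$ are independent. Our first result improves~\cite[Theorem 3.1]{LS}.

\begin{theorem}\label{thm:I}
Consider Model I.
\begin{enumerate}[(a)]
\item Let the $A_l$ be standard Gaussian. Suppose that
\[
m+n\le(1-\eps)mp\qquad\text{and}\qquad mp\ge C\eps^{-5}\log^3(mp).
\]
With probability at least $1-e^{-c\eps^3mp}$, we have $\Err\le C\eta/\eps$ whenever $\eta\le c\eps^4$.
\item Let $A_l=HM_l$, where $H$ is any fixed $m\times n$ matrix with entries of modulus one. Put $K=\|H\|^2/m$ and suppose that
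\[
p\ge C\big(K+\log(m+n)\big).
\]
With probability at least $1-e^{-cp}$, the following hold. All rows satisfy $p/2\le\|z_i\|^2\le2p$. We have $\Err\le15\eta$ whenever $\|f_i\|\le\|z_i\|/6$ for all $i$. The variant~\eqref{eq:sdp} with $b=2p$ satisfies $\Err\le18\eta$ whenever $\eta\le1/18$.
\end{enumerate}
\end{theorem}

The tall and fat DFT/Hadamard ensembles of~\cite{LS} have $K=1$ and $K=n/m$, respectively. For fixed $\eps$, the second condition in (a) only says that $mp$ is large.

Random noise averages out, and for Gaussian matrices we can say by how much. The next bound holds all the way down to the threshold.

\begin{theorem}\label{thm:white}
Consider Model I with standard Gaussian $A_l$ and $N=m(p-1)\ge n$. Let $E$ be independent of $\A$, with independent $\mathcal{CN}(0,\nu^2)$ entries. Let $\sigma$ be the least singular value of $\T_Y$ on $x_0^\perp$. Then $\sigma$ is independent of $F$ and is distributed as the least singular value of a standard Gaussian $N\times(n-1)$ matrix. For $0<\delta<1$,
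\[
\E\Big[\tan^2\angle(\hat x,x_0)\,\one_{\{\|F\|_F^2\le\delta\sigma^2\}}\Big]
\le\frac1{(1-\delta)^2}\cdot\frac{n-1}{N-n+1}\cdot\frac1m\sum_{i=1}^m\frac{\nu^2}{|d_i|^2}.
\]
\end{theorem}

\begin{remark}
Suppose that $|d_i|=1$ for all $i$. After the unknown gains are eliminated, the Fisher information for perturbations of $x_0$ in $x_0^\perp$ is $\nu^{-2}G^*G$, where $G$ is the restriction of $\T_Z$ to $x_0^\perp$. The Cram\'er--Rao bound $\nu^2\tr(G^*G)^{-1}$ has mean $\nu^2(n-1)/(N-n+1)$. Theorem~\ref{thm:white} matches this value up to the factor $(1-\delta)^{-2}$.
\end{remark}

\subsection{Blind deconvolution via diverse inputs}

With several signals, what matters is how many of them carry substantial energy. Let $\lambda_l=\|x_{0,l}\|^2$ in Model II. In Model III, let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of the Gram matrix of the signals $x_{0,l}$. For an integer $r\ge1$ and a number $\kappa\ge1$, we call $x_0$ \emph{$(r,\kappa)$-diverse} if
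\[
\sum_{l=1}^p\min\{1,\kappa^2\lambda_l/\lambda_{\max}\}\ge r .
\]
This holds with $\kappa=1$ if $\sum_l\lambda_l\ge r\lambda_{\max}$. It also holds whenever the $r$-th largest value $\lambda_{(r)}$ is nonzero, with $\kappa^2=\lambda_{\max}/\lambda_{(r)}$.

\begin{theorem}\label{thm:II}
Consider Model II with an $(r,\kappa)$-diverse signal.
\begin{enumerate}[(a)]
\item Let the $A_l$ be independent and standard Gaussian. Suppose that
\begin{equation}\label{eq:cond}
m+nr\le(1-\eps)mr\qquad\text{and}\qquad m\ge C\eps^{-5}\log^3m .
\end{equation}
With probability at least $1-pe^{-c\eps^3m}$, we have $\Err\le C\kappa\eta/\eps$ whenever $\eta\le c\eps^4/\kappa$.
\item Let $A_l=H_lM_l$, where the $n<m$ columns of $H_l$ are sampled uniformly without replacement from an $m\times m$ DFT or Hadamard matrix, independently of $M_l$. Put $\theta=(m-n)/(m-1)$ and $\gamma=\sqrt\theta/(3\kappa)$, and suppose that
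\[
r\theta\ge C\log m .
\]
With probability at least $1-e^{-cr\theta}$, the following hold. All rows satisfy $1/(2\kappa^2)\le\|z_i\|^2\le2\kappa^2$. We have $\Err\le5\eta/\gamma$ whenever $\|f_i\|\le\gamma\|z_i\|/2$ for all $i$. The variant~\eqref{eq:sdp} with $b=2\kappa^2$ satisfies $\Err\le6\kappa^2\eta/\gamma$ whenever $\eta\le\gamma/(6\kappa^2)$.
\end{enumerate}
\end{theorem}

\subsection{Self-calibration from multiple snapshots}

\begin{theorem}\label{thm:III}
Consider Model III with a standard Gaussian $A$ and an $(r,\kappa)$-diverse signal, and assume~\eqref{eq:cond}. With probability at least $1-e^{-c\eps^3m}$, we have $\Err\le C\kappa\eta/\eps$ whenever $\eta\le c\eps^4/\kappa$.
\end{theorem}

One may take $r$ to be the rank of the signal matrix and $\kappa$ the ratio of its extreme nonzero singular values. One may also take $\kappa=1$ and $r$ the integer part of its stable rank.

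\subsection{Optimality}

\begin{theorem}\label{thm:opt}
\begin{enumerate}[(a)]
\item In Model I, identifiability requires $mp\ge m+n-1$. In Models II and III it requires $mr\ge m+nr-1$, where $r$ is the number of nonzero $\lambda_l$. For Gaussian matrices these conditions are almost surely sufficient.
\item Take $A_l=HM_l$ as in Theorem~\ref{thm:I}(b). If $x_0=e_1$ is identifiable with probability at least $1/2$, then $p\ge\max\{n/m,\log_2n\}$.
\item Take $A_l=H_lM_l$ as in Theorem~\ref{thm:II}(b), built from the DFT or the Sylvester--Hadamard matrix. Suppose that each signal with inputs of equal norm is identifiable with probability at least $1/2$. Then $p\ge\frac{n-1}{m-n}\log\frac{m-1}2$. In the Hadamard case we also have $p\ge\log_2(m/2)$.
\item Fix any $\A$ and any unit vector $w\perp x_0$. For all but finitely many $t>0$, one and the same matrix $Y$ is noiseless data for $x_0$, and is data for $x_0+tw$ with unit gains and $\|E\|_F=t\|\T_Zw\|$.
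\end{enumerate}
\end{theorem}

For Model III and generic signals, part (a) is due to~\cite{LLB1}. The two bounds in (c) combine to $p\gtrsim m\log m/(m-n)$ in the Hadamard case. For the DFT, the first bound gives the same conclusion when $n$ is comparable to $m$.

\begin{remark}
By (d), every estimator errs by an angle of at least $\frac12\arctan t$ on one of two instances. So the linear dependence on $\eta$ cannot be improved. The factor $1/\eps$ in Theorem~\ref{thm:I}(a) is necessary too. Let $m+n=(1-\eps)mp$, and let the dimensions grow with $n/(m(p-1))$ converging to a positive limit. Then $\|Z\|_F\sim\sqrt{mp}$, while the Bai--Yin law~\cite{BS} gives
\[
\min_w\|\T_Zw\|\sim\sqrt{m(p-1)}-\sqrt n\le\eps\sqrt{2mp}.
\]
\end{remark}

\begin{remark}
Several points remain open. We do not claim that the noise threshold $\eps^4$, the size condition involving $\eps^{-5}$, or the dependence on $\kappa$ is sharp. The upper and lower bounds for masks in Model I match only when $\log m\lesssim\log n$, and we do not find their constants. The sharp rate in white noise is proved only for Model I with Gaussian matrices.
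\end{remark}

\section{Proofs}\label{s:proofs}

We first reduce the error bounds to a property of the noiseless problem. For $I\subset[m]$, let $\T_{Z,I}x=(P_{z_i}^\perp\A_ix)_{i\in I}$, and let $\sigma_I(x_0)$ be the least singular value of $\T_{Z,I}$ on $x_0^\perp$. Since $\|\T_{Z,I}x\|=\min_s\|(\diag(s)Z-\A x)_I\|_F$ and $\T_{Z,I}x_0=0$, the number $\sigma_I(x_0)$ is the best constant in
\begin{equation}\label{eq:sigma}
\|(\diag(s)Z-\A x)_I\|_F\ge\sigma_I(x_0)\dist(x,\CC x_0)\qquad\text{for all }s,x .
\end{equation}
It does not change when $x_0$ is multiplied by a nonzero scalar. We say that $I$ \emph{has gap} $\gamma\in(0,1]$ if
\begin{equation}\label{eq:gap}
\|\T_{Z,I}w\|\ge\gamma\max\{\|\A w\|_F,\ \|Z\|_F\|w\|\}\qquad\text{for all }w\perp x_0 .
\end{equation}
This holds whenever $\gamma\le\sigma_I(x_0)/\|\A\|$.

\begin{proposition}\label{prop:det}
\begin{enumerate}[(a)]
\item Suppose that $I$ has gap $\gamma$ and that $\|f_i\|\le\gamma\|z_i\|/2$ for $i\in I$. Then~\eqref{eq:est} satisfies $\Err\le5\eta/\gamma$.
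\item Suppose that $[m]$ has gap $\gamma$ and that $b/\mu^2\le\|z_i\|^2\le b$ for all $i$. If $\delta:=(1+\mu)\eta/\gamma\le1/2$, then~\eqref{eq:sdp} satisfies $\Err\le2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $P_{y_i}^\perp z_i=-P_{y_i}^\perp f_i$, we have
\begin{equation}\label{eq:basic}
\|\T_Yx_0\|\le\|F\|_F,\qquad \|P^\perp_{y_i}-P^\perp_{z_i}\|\le\|f_i\|/\|z_i\|\quad(z_i\ne0).
\end{equation}
Write $\hat x=\alpha x_0+w$ with $w\perp x_0$. The $i$-th row of $\diag(\hat s-\alpha s_0)Y$ equals $P_{y_i}(\A_iw-\alpha f_i)$. Hence
\begin{equation}\label{eq:err}
\Err\le\eta+\max\{\|\A w\|_F/\|Z\|_F,\ \|w\|\}.
\end{equation}

(a) Minimality gives $\|\T_Y\hat x\|\le\|F\|_F$, so $\|\T_Yw\|\le2\|F\|_F$. On the other hand, \eqref{eq:basic} and~\eqref{eq:gap} give
\[
\|\T_Yw\|\ge\|\T_{Z,I}w\|-\tfrac\gamma2\|\A w\|_F\ge\tfrac12\|\T_{Z,I}w\| .
\]
The maximum in~\eqref{eq:err} is therefore at most $4\eta/\gamma$.

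(b) The matrix $x_0x_0^*$ is feasible, so a minimizer $X$ satisfies $\|\T_YX^{1/2}\|_F\le\|F\|_F$. By~\eqref{eq:basic} and the constraints,
\[
\|(\T_Y-\T_Z)X^{1/2}\|_F^2\le\sum_i\frac{\|f_i\|^2}{\|z_i\|^2}\,b\le\mu^2\|F\|_F^2 .
\]
Thus $\|\T_ZX^{1/2}\|_F\le\gamma\delta\|Z\|_F$. Applying~\eqref{eq:gap} to the columns of $P_{x_0}^\perp X^{1/2}$ gives $1-x_0^*Xx_0\le\delta^2$. It follows that $X\succeq\frac34\hat x\hat x^*$, and so $\|\T_Zw\|\le\frac2{\sqrt3}\gamma\delta\|Z\|_F$. Now use~\eqref{eq:gap}, \eqref{eq:err} and $\eta\le\delta/2$.
\end{proof}

\begin{remark}
The same argument covers linear least squares. Minimize $\|\T_Yx\|$ subject to $u^*x=1$, for a unit vector $u$, and normalize the result. Then $\|\T_Y\hat x\|\le\|F\|_F/|u^*x_0|$. Hence part (a), and the bounds derived from it, hold with an extra factor $1/|u^*x_0|$.
\end{remark}

For Gaussian matrices and small $p$, some rows $z_i$ are tiny, and noise can turn them in any direction. We will therefore prove a gap that survives the deletion of sensors. Put $\beta=c_0\eps^3$, where $c_0$ is a small absolute constant, and call $I$ \emph{admissible} if $|I|\ge(1-\beta)m$. The number of admissible sets is at most
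\begin{equation}\label{eq:count}
(e/\beta)^{\beta m}\le\exp(c_1\eps^2m),
\end{equation}
where $c_1\to0$ as $c_0\to0$. Let $q=p$ in Model I and $q=1$ in Models II and III.

\begin{lemma}\label{lem:robust}
Let the sensing matrices be Gaussian. Outside an event of probability $e^{-\beta mq/2}$, the following implication holds. If
\begin{equation}\label{eq:goal}
\|\A\|\le C\sqrt{mq}\qquad\text{and}\qquad\sigma_I(x_0)\ge c\eps\kappa^{-1}\sqrt{mq}\quad\text{for all admissible }I,
\end{equation}
then $\Err\le C'\kappa\eta/\eps$ whenever $\eta\le c'\eps^4/\kappa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:goal}, every admissible set has gap $\gamma=c\eps/(C\kappa)$. Let $I=\{i:\|f_i\|\le\gamma\|z_i\|/2\}$. The $z_i$ are independent Gaussian vectors with $\E\|z_i\|^2=q$. By Lemma~\ref{lem:small}, outside the exceptional event fewer than $\beta m/2$ of them satisfy $\|z_i\|^2\le\beta q/(2e^3)$.

Every other index outside $I$ has $\|f_i\|^2\ge\gamma^2\beta q/(8e^3)$. Since $\|F\|_F^2\le C^2\eta^2mq$, there are at most $8e^3C^2\eta^2m/(\gamma^2\beta)$ such indices. This is at most $\beta m/2$ when $\eta$ is at most a small multiple of $\gamma\beta$. Then $I$ is admissible, and Proposition~\ref{prop:det}(a) applies.
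\end{proof}

\subsection{Self-calibration from repeated measurements}

\subsubsection{Proof of Theorem~\ref{thm:I}(a)}

Put $M=mp$. The restriction of $\A$ to $x_0^\perp$ is standard Gaussian and independent of $Z$. Condition on $Z$ and choose orthonormal bases of the spaces $z_i^\perp$. Then $\T_{Z,I}$ on $x_0^\perp$ is a standard Gaussian matrix of size $|I|(p-1)\times(n-1)$. For admissible $I$,
\[
|I|(p-1)\ge M-m-\beta M\ge n+\eps M/2 .
\]
Lemma~\ref{lem:smin} applies with $r=1$ and $\Delta=\eps\sqrt M/4$. It gives $\sigma_I(x_0)\ge\eps\sqrt M/16$ except with probability $e^{-c\eps^2M}$. By~\eqref{eq:count} we may take a union bound over $I$. Also $\|\A\|\le C\sqrt M$ except with probability $2e^{-M}$, by~\eqref{eq:norm}. Lemma~\ref{lem:robust} with $\kappa=1$ completes the proof. \qed

\subsubsection{Proof of Theorem~\ref{thm:I}(b)}

The proof rests on the following estimate.

\begin{proposition}\label{prop:mask}
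If $p\ge C(K+\log(m+n))$, then with probability at least $1-e^{-cp}$,
\[
\|\diag(s)Z-\A w\|_F^2\ge\frac p2\big(\|s\|^2+m\|w\|^2\big)\qquad\text{for all }s\in\CC^m,\ w\perp x_0 .
\]
\end{proposition}

Lemma~\ref{lem:signs} with weights $1/p$ shows that $p/2\le\|z_i\|^2\le2p$ for all $i$, except with probability $2me^{-p/24}$. Let $R=\diag(s)Z-\A w$. The proposition then gives
\[
\|Z\|_F\|w\|\le\sqrt{2mp}\,\|w\|\le2\|R\|_F,\qquad
\|\A w\|_F\le\|R\|_F+\sqrt{2p}\,\|s\|\le3\|R\|_F .
\]
So $[m]$ has gap $1/3$. Both error bounds follow from Proposition~\ref{prop:det}, with $\mu=2$. \qed

\subsubsection{Proof of Proposition~\ref{prop:mask}}

Write $v=x_0$, and let $h_1,\dots,h_n$ be the columns of $H$. On $\mathcal H=\CC^m\oplus v^\perp$ define
\[
T_j(s,w)=h_j\circ\big(v_js-m^{-1/2}w_j\one\big).
\]
Because $w\perp v$, we have $\sum_jT_j^*T_j=\Id$ on $\mathcal H$. If $\xi_1,\dots,\xi_n$ are the signs of $M_l$, then
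\[
\diag(s)A_lv-m^{-1/2}A_lw=\sum_j\xi_jT_j(s,w).
\]
We must therefore show that $\lambda_{\min}(\sum_lW_l)\ge p/2$, where the $W_l$ are independent copies of
\[
W=\Big(\sum_j\xi_jT_j\Big)^*\Big(\sum_j\xi_jT_j\Big)=\Id+\sum_{j<k}\xi_j\xi_kS_{jk},\qquad S_{jk}=T_j^*T_k+T_k^*T_j .
\]

Let $\Xi_0=\sum_{j<k}g_{jk}S_{jk}$, where $g_0$ and the $g_{jk}$ are independent real standard normal variables. The products $\xi_j\xi_k$ are centered and orthonormal. Hence $\Id+g_0\Id+\Xi_0$ is a comparison matrix for $W$ in the sense of Theorem~\ref{thm:tropp}. By Lemma~\ref{lem:signs}, $\E(u^*Wu)^2\le3$ for unit vectors $u$. Consequently
\[
\PP\Big\{\lambda_{\min}\Big(\sum_lW_l\Big)\le p-\sqrt p\,\E\|\Xi_0\|-p/4\Big\}\le2(m+n)e^{-p/96}.
\]
It remains to prove that
\begin{equation}\label{eq:Xi}
\E\|\Xi_0\|\le C\sqrt{K+\log(m+n)} .
\end{equation}

Let $\Xi=\sum_{j,k}G_{jk}T_j^*T_k$, with all $n^2$ coefficients independent real standard normal. Jensen's inequality, applied to the diagonal coefficients, gives $\sqrt2\,\E\|\Xi_0\|\le\E\|\Xi+\Xi^*\|\le2\E\|\Xi\|$. The operator $\Xi$ is a compression of the operator given by the same formula on $\CC^m\oplus\CC^n$. We bound the four blocks of the latter.

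\paragraph{The $(1,1)$ block.} This block is diagonal, with entries $\sum_{j,k}G_{jk}\bar v_jv_k\bar H_{ij}H_{ik}$. Each entry is Gaussian with second moment $1$. The expected norm is at most $C\sqrt{\log m}$.

\paragraph{The $(2,2)$ block.} Its entries $G_{jk}(H^*H)_{jk}/m$ are independent, and the coefficients have modulus at most $1$. Their squared moduli sum to at most $K$ along each row and column, because $\|H^*h_j\|^2/m^2\le K$. Applying~\eqref{eq:bvh} to the real and imaginary parts bounds the expected norm by $C(\sqrt K+\sqrt{\log n})$.

\paragraph{The off-diagonal blocks.} The adjoint of the $(2,1)$ block has the same law as the $(1,2)$ block. The latter has independent columns
\[
u_k=-m^{-1/2}\sum_jG_{jk}\bar v_j\,(\bar h_j\circ h_k),\qquad 1\le k\le n .
\]
They satisfy $\E\|u_k\|^2=1$ and
\[
\sum_k\E u_ku_k^*=\frac1m\sum_j|v_j|^2\diag(\bar h_j)HH^*\diag(h_j)\preceq K\,\Id .
\]
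The variable $\|u_k\|^2$ is a convex combination of squares of standard normal variables, so $\E e^{\|u_k\|^2/4}\le\sqrt2$. For any fixed vector $a$, the Cauchy--Schwarz inequality and the Gaussian fourth moment give
\[
\E\,e^{\|u_k\|^2/8}|a^*u_k|^2\le2^{1/4}\sqrt3\,\E|a^*u_k|^2\le3\,\E|a^*u_k|^2 .
\]
Since $\exp(uu^*/8)\preceq\Id+\frac18e^{\|u\|^2/8}uu^*$, we obtain $\log\E\exp(u_ku_k^*/8)\preceq\frac38\E u_ku_k^*$. Then~\eqref{eq:master} yields $\E\|\sum_ku_ku_k^*\|\le8\log m+3K$. This proves~\eqref{eq:Xi}. \qed

\subsubsection{Proof of Theorem~\ref{thm:white}}

Condition on $(Z,E)$. In orthonormal bases of the spaces $y_i^\perp$ and of $\CC x_0\oplus x_0^\perp$, we have $\T_Y=[\zeta,G]$. Here $\zeta=\T_Yx_0$ is fixed and $G$ is a standard Gaussian $N\times(n-1)$ matrix. This proves the claim about $\sigma$.

Let $\hat x=\alpha x_0+w$ with $w\perp x_0$, and let $\lambda=\|\T_Y\hat x\|^2$. On the event in question, $\lambda\le\|F\|_F^2\le\delta\sigma^2$. The eigenvector equation gives $(G^*G-\lambda)w=-\alpha G^*\zeta$. Hence $\alpha\ne0$ and
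\[
\tan\angle(\hat x,x_0)=\|w\|/|\alpha|\le(1-\delta)^{-1}\|(G^*G)^{-1}G^*\zeta\| .
\]
By unitary invariance and the formula for the mean of an inverse complex Wishart matrix,
\[
\E_G\|(G^*G)^{-1}G^*\zeta\|^2=\frac{\|\zeta\|^2}N\,\E\tr(G^*G)^{-1}=\frac{\|\zeta\|^2}N\cdot\frac{n-1}{N-n+1}.
\]
Finally, put $\nu_i=\nu/|d_i|$. Given $y_i$, the vector $z_i$ is Gaussian with mean parallel to $y_i$ and covariance $\nu_i^2(1+\nu_i^2)^{-1}\Id$. Therefore $\E\|\zeta\|^2\le(p-1)\sum_i\nu_i^2$. \qed

\subsection{Diverse inputs and multiple snapshots}

We treat Models II and III together. In Model III, multiplying all signal matrices on the right by a fixed unitary matrix changes neither~\eqref{eq:sigma} nor the norms $\|z_i\|$. So in both models we may assume that $x_{0,l}=\sqrt{\lambda_l}\,v_l$ with unit vectors $v_l$. In Model III, the $v_l$ with $\lambda_l>0$ are orthonormal.

Next we reduce to $\kappa=1$. Put $a_l^2=\min\{1,\lambda_{\max}/(\kappa^2\lambda_l)\}\in[\kappa^{-2},1]$, with $a_l=1$ if $\lambda_l=0$. The signal $x_0'=(a_lx_{0,l})_l$ is $(r,1)$-diverse. Multiplying the $l$-th column of the residual in~\eqref{eq:sigma} by $a_l$ does not increase its norm, and it produces a residual for $x_0'$. Hence
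\begin{equation}\label{eq:kappa}
\sigma_I(x_0)\ge\sigma_I(x_0')/\kappa .
\end{equation}
Moreover, the row norms of $\A x_0$ and of $\A x_0'/\|x_0'\|$ differ by a factor of at most $\kappa$. It thus suffices to bound $\sigma_I$ and the row norms when
\begin{equation}\label{eq:flat}
\sum_l\lambda_l=1,\qquad 0\le\lambda_l\le1/r .
\end{equation}

\subsubsection{Proof of Theorems~\ref{thm:II}(a) and~\ref{thm:III}}

If $r>\lceil2/\eps\rceil$, replace $r$ by $\lceil2/\eps\rceil$. Then~\eqref{eq:flat} still holds, and~\eqref{eq:cond} gives
\begin{equation}\label{eq:r}
2\le r\le3/\eps,\qquad \frac nm+\frac1r\le1-\frac\eps2 .
\end{equation}
The main step concerns exactly $r$ signals of equal norm.

\begin{proposition}\label{prop:base}
Assume~\eqref{eq:r} and $m\ge C\eps^{-5}\log^3m$. Consider Model II or III with Gaussian matrices, $p=r$, and signal $V=(v_1,\dots,v_r)$. Here the $v_l$ are unit vectors, orthonormal in Model III. With probability at least $1-e^{-c\eps^2m}$, we have $\sigma_I(V)\ge c\eps\sqrt m$ for all admissible $I$.
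\end{proposition}

Let $J=\{l:\lambda_l>0\}$. By~\eqref{eq:flat}, the vector $r\lambda$ lies in the polytope $\{t\in[0,1]^J:\sum_lt_l=r\}$, whose vertices are the indicators of $r$-element sets. Carath\'eodory's theorem gives
\begin{equation}\label{eq:cara}
\lambda=\frac1r\sum_S\omega_S\one_S,\qquad \omega_S>0,\quad\sum_S\omega_S=1,
\end{equation}
with at most $|J|$ deterministic sets $S\subset J$ of size $r$. Let $V_S=(v_l)_{l\in S}$, and let $\Gamma_S=(A_lv_l)_{l\in S}$, which is a standard Gaussian $m\times r$ matrix. We work on the following events.
\begin{enumerate}[(i)]
\item The conclusion of Proposition~\ref{prop:base} holds for each $V_S$.
\item For each $S$, fewer than $m/10$ rows of $\Gamma_S$ have squared norm at most $r/(10e^3)$.
\item For all $l$ and all admissible $I$, we have $\|A_l\|\le C\sqrt m$ and $\sigma_{\min}((A_l)_I)\ge c\eps\sqrt m$.
\end{enumerate}
Event (ii) is controlled by Lemma~\ref{lem:small}. Event (iii) is controlled by~\eqref{eq:norm}, Lemma~\ref{lem:smin} and~\eqref{eq:count}, since $|I|\ge n+\eps m/4$. The total failure probability is at most $pe^{-c\eps^2m}$. In Model III the factor $p$ can be dropped, because $|J|\le m$ and there is only one matrix $A$.

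Fix an admissible $I$ and a pair $(s,x)$, and let $R=(\diag(s)Z-\A x)_I$. For $l\in J$ write $x_l=\sqrt{\lambda_l}\,w_l$, and put
\[
W_S=(w_l)_{l\in S},\qquad \rho_S^2=\sum_{l\in S}\|(\diag(s)A_lv_l-A_lw_l)_I\|^2 .
\]
By~\eqref{eq:cara},
\begin{equation}\label{eq:split}
\|R\|_F^2=\frac1r\sum_S\omega_S\rho_S^2+\sum_{l\notin J}\|(A_l)_Ix_l\|^2 .
\end{equation}
By (i), there are scalars $\alpha_S$ with $\|W_S-\alpha_SV_S\|_F\le C\rho_S/(\eps\sqrt m)$. By (iii) and the triangle inequality,
\[
\|(\diag(s-\alpha_S\one)\Gamma_S)_I\|_F\le C\rho_S/\eps .
\]

We now compare the scalars $\alpha_S$. Let $S_0$ minimize $\rho_S$, and put $\alpha=\alpha_{S_0}$. By (ii), there are at least $m/2$ indices $i\in I$ at which the rows of both $\Gamma_S$ and $\Gamma_{S_0}$ have squared norm at least $cr$. Summing $|\alpha_S-\alpha|^2\le2|s_i-\alpha_S|^2+2|s_i-\alpha|^2$ over these indices gives
\[
mr\,|\alpha_S-\alpha|^2\le C\rho_S^2/\eps^2 .
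\]
Since $\|V_S\|_F^2=r$, it follows that $\|W_S-\alpha V_S\|_F^2\le C\rho_S^2/(\eps^2m)$ for every $S$. Using~\eqref{eq:cara}, (iii) and~\eqref{eq:split}, we get
\[
\|x-\alpha x_0\|^2=\frac1r\sum_S\omega_S\|W_S-\alpha V_S\|_F^2+\sum_{l\notin J}\|x_l\|^2\le\frac{C\|R\|_F^2}{\eps^2m}.
\]
Thus $\sigma_I(x_0)\ge c\eps\sqrt m$ under~\eqref{eq:flat}. Together with~\eqref{eq:kappa} and $\|\A\|=\max_l\|A_l\|$, this proves~\eqref{eq:goal}. Lemma~\ref{lem:robust} finishes the proof. \qed

\subsubsection{Proof of Proposition~\ref{prop:base}}

The matrix $\Gamma=\A V$ is standard Gaussian of size $m\times r$. Denote its rows by $g_i\in\CC^r$, and put $\Theta_i=P_{g_i}^\perp$ and $\T_Ix=(\Theta_i\A_ix)_{i\in I}$.

Split the signal space orthogonally as $\mathcal X_0\oplus\mathcal X_1$. Here $\mathcal X_0=\{V\Lambda\}$, where $\Lambda$ ranges over diagonal $r\times r$ matrices in Model II and over all $r\times r$ matrices in Model III. In both models,
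\[
\|V\Lambda\|_F=\|\Lambda\|_F,\qquad \A(V\Lambda)=\Gamma\Lambda,\qquad V\Lambda\perp V\iff\tr\Lambda=0 .
\]
The restriction $\A'$ of $\A$ to $\mathcal X_1$ is independent of $\Gamma$. In suitable orthonormal bases it is block diagonal, with $r$ standard Gaussian blocks of size $m\times n'$. The blocks are independent in Model II, where $n'=n-1$. They are identical in Model III, where $n'=n-r$.

\paragraph{Estimates for $\Gamma$.} We claim that, except with probability $e^{-c\eps^2m}$,
\begin{align}
\sum_{i=1}^m\Theta_i&\succeq m\Big(1-\frac1r-\frac\eps{16}\Big)\Id,\label{eq:E1}\\
\sum_{i=1}^m\|\Theta_i\Lambda^Tg_i\|^2&\ge\frac m2\|\Lambda\|_F^2\qquad\text{for all traceless }\Lambda,\label{eq:E2}\\
\|\Gamma_{I^c}\|^2&\le m/4\qquad\text{for all admissible }I .\label{eq:E3}
\end{align}
The first bound follows from Lemma~\ref{lem:lower}, since $\E\Theta_i=(1-1/r)\Id$ and $\Theta_i^2\preceq\Id$. The third follows from~\eqref{eq:norm} and~\eqref{eq:count}.

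For the second, let $\Phi_i$ be the operator on traceless matrices whose quadratic form is $\|\Theta_i\Lambda^Tg_i\|^2$. If $u$ is uniform on the unit sphere of $\CC^r$ and $\tr\Lambda=0$, then $\E|u^*\Lambda^Tu|^2=\|\Lambda\|_F^2/(r(r+1))$. Hence $\E\Phi_i=\frac r{r+1}\Id\succeq\frac23\Id$. Also $\Phi_i^2\preceq\|g_i\|^2\Phi_i$ and $\E\|g_i\|^2\|\Lambda^Tg_i\|^2=(r+1)\|\Lambda\|_F^2$, so $\E\Phi_i^2\preceq(r+1)\Id$. By Lemma~\ref{lem:lower}, \eqref{eq:E2} fails with probability at most $r^2e^{-m/(72(r+1))}$. This proves the claim.

From~\eqref{eq:E2} and~\eqref{eq:E3} we obtain, for admissible $I$,
\begin{equation}\label{eq:X0}
\|\T_I(V\Lambda)\|\ge\tfrac12\sqrt m\,\|\Lambda\|_F\qquad(V\Lambda\in\mathcal X_0,\ \tr\Lambda=0).
\end{equation}

\paragraph{Estimate on $\mathcal X_1$.} We may assume $n'>0$. Condition on a matrix $\Gamma$ satisfying~\eqref{eq:E1}--\eqref{eq:E3}, and fix an admissible $I$. Let $Q$ be the orthogonal projection onto the complement of $\T_I(\mathcal X_0)$, so that $\Id-Q$ has rank at most $r^2$. The operator $B=Q\T_I|_{\mathcal X_1}$ is centered Gaussian, and it equals a fixed contraction times $\A'$.

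We check the hypotheses of Lemma~\ref{lem:smin}. The block structure of $\A'$ gives
\[
\E BB^*\preceq n\,\Id,\qquad \E|u^*Bw|^2\le\|u\|^2\|w\|^2,\qquad \E|\tr(U^*B)|^2\le r\|U\|_F^2 .
\]
For a unit vector $w\in\mathcal X_1$, the vectors $\A_iw$ have a common covariance matrix of trace one. By~\eqref{eq:E1}, it follows that
\[
m\ge\E\|\T_Iw\|^2\ge m\Big(1-\frac1r-\frac\eps{16}-\beta\Big).
\]
Each linear functional of $\T_Iw$ of norm one has second moment at most $1$, so applying $Q$ removes at most $r^2$ from this expectation. Since $r^2\le\eps m/16$ and $\beta\le\eps/16$, condition~\eqref{eq:r} yields
\[
(n+\eps m/4)\,\Id\preceq\E B^*B\preceq m\,\Id .
\]
We may therefore take $M=m$ and $\Delta=\eps\sqrt m/8$. The size condition of Lemma~\ref{lem:smin} holds because $r\le3/\eps$ and $m\ge C\eps^{-5}\log^3m$. After a union bound using~\eqref{eq:count}, we have
\begin{equation}\label{eq:X1}
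\|Q\T_Iw\|\ge\eps\sqrt m\,\|w\|/32\qquad(w\in\mathcal X_1)
\end{equation}
for all admissible $I$, except with probability $e^{-c\eps^2m}$.

\paragraph{Conclusion.} By~\eqref{eq:norm} we may also assume $\|\A\|\le C\sqrt m$. Let $x=V\Lambda+w$ be orthogonal to $V$, with $w\in\mathcal X_1$. Since $Q\T_Ix=Q\T_Iw$, \eqref{eq:X1} gives $\|w\|\le32\|\T_Ix\|/(\eps\sqrt m)$. Then~\eqref{eq:X0} gives
\[
\tfrac12\sqrt m\,\|\Lambda\|_F\le\|\T_Ix\|+\|\A\|\|w\|\le C\|\T_Ix\|/\eps .
\]
Hence $\|x\|\le C\|\T_Ix\|/(\eps\sqrt m)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:II}(b)}

Assume~\eqref{eq:flat}. Define
\[
\zeta_l=A_lv_l,\qquad Q_l=\Id-H_lH_l^*/m,\qquad L_l=\diag(\zeta_l)^*Q_l\diag(\zeta_l).
\]
The matrix $Q_l$ projects onto the complement of the range of $A_l$ and does not depend on the signs. Clearly $L_l\one=0$.

Fix $s\perp\one$, and let $\phi_j$ be the $j$-th column of $H_l$. Averaging over the signs gives
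\[
\E\,s^*L_ls=\sum_j|v_{l,j}|^2\,\E\|Q_l(\phi_j\circ s)\|^2=\theta\|s\|^2 .
\]
The last equality holds because $\phi_j\circ s\perp\phi_j$ and, given $\phi_j$, each other column of the full matrix is left out of $H_l$ with probability $\theta$. An equivalent computation appears in the appendix of~\cite{LS}.

Given $H_l$, both $(\zeta_l)_i$ and $(Q_l\diag(\zeta_l)s)_i$ are linear in the signs. The Cauchy--Schwarz inequality and Lemma~\ref{lem:signs} therefore give
\[
\E\|L_ls\|^2=\sum_i\E\,|(\zeta_l)_i|^2\,|(Q_l\diag(\zeta_l)s)_i|^2\le3\,\E\,s^*L_ls=3\theta\|s\|^2 .
\]
Since $\sum_l\lambda_l^2\le1/r$, Lemma~\ref{lem:lower} shows that $\sum_l\lambda_lL_l\succeq\frac\theta2\Id$ on $\one^\perp$, except with probability $me^{-r\theta/24}$. By Lemma~\ref{lem:signs}, $1/2\le\|z_i\|^2\le2$ for all $i$, except with probability $2me^{-r/24}$.

Now let $R=\diag(s)Z-\A x$ for arbitrary $(s,x)$, and let $\alpha$ be the mean of the entries of $s$. Applying $Q_l$ to the $l$-th column of $R$ gives $\|R\|_F^2\ge\frac\theta2\|s-\alpha\one\|^2$. As $\A^*\A=m\,\Id$,
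\[
\sqrt m\,\|x-\alpha x_0\|\le\|R\|_F+\sqrt2\,\|s-\alpha\one\|\le3\|R\|_F/\sqrt\theta .
\]
Thus $\sigma_{[m]}(x_0)\ge\sqrt{\theta m}/3$. For general $\kappa$, \eqref{eq:kappa} shows that $[m]$ has gap $\sqrt\theta/(3\kappa)$, and the row norms satisfy the stated bounds. Apply Proposition~\ref{prop:det}, with $\mu=2\kappa^2$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

(a) In Models II and III, rotate the signals as in the previous subsection and keep only the $r$ nonzero ones. Necessity follows by counting equations and unknowns in $\diag(s)Z=\A x$.

For sufficiency in Models II and III, note that the condition forces $n<m$. The $A_l$ are then almost surely injective, so the zero signals can indeed be discarded. In all three models, the minors of the linear system are polynomials in the entries of the sensing matrices. One identifiable example therefore suffices.

In Model I, let $Z$ be the all-ones matrix. Let $\A$ map $x_0^\perp$ injectively into the space of matrices with zero row sums, which has dimension $m(p-1)\ge n-1$.

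In Model II, take injective $A_l$ with $A_lx_{0,l}=\one$, such that the orthogonal complements of their ranges together span $\one^\perp$. This is possible because $r(m-n)\ge m-1$.

In Model III we use a Fourier example, as in~\cite{LLB1}. Let $\phi_k$, $k\in\mathbb Z_m$, be the DFT vectors. Choose $\mathcal B\subset\{1,\dots,m-r\}$ of size $m-n$ with $\mathcal B+\{0,\dots,r-1\}=\{1,\dots,m-1\}$. Let the range of $A$ be spanned by the $\phi_k$ with $k\notin\mathcal B$, and let $Z$ have columns $\phi_0,\phi_{-1},\dots,\phi_{1-r}$. Then $\diag(s)Z=\A x$ forces $s\perp\phi_1,\dots,\phi_{m-1}$.

\medskip
(b) The bound $p\ge n/m$ follows from (a). Suppose that for some $j\ne1$ the product $(M_l)_{11}(M_l)_{jj}$ is the same for all $l$. Then $x=e_j$ and $s_i=\pm H_{ij}/H_{i1}$ give a second solution. The probability that no such $j$ exists is $(1-2^{1-p})^{n-1}$. This is less than $1/2$ if $2^p<n$.

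\medskip
(c) The columns of the full matrix are the characters of an abelian group. Take all inputs proportional to $e_1$. A nontrivial character $\chi$ gives a second solution with $s=\chi$ if, for every $l$, its product with the first column of $H_l$ is again a column of $H_l$. This has probability $((n-1)/(m-1))^p$, and the events for different $\chi$ are pairwise negatively correlated. By Chebyshev's inequality, the probability that none of them occurs is at most the reciprocal of their expected number. Hence
\[
(m-1)\Big(\frac{n-1}{m-1}\Big)^p\le2 .
\]
The first bound follows, since $\log\frac{m-1}{n-1}\le\frac{m-n}{n-1}$.

In the Hadamard case, take all inputs proportional to $e_1+e_2$. A given entry of $A_l(e_1+e_2)$ vanishes with probability $1/2$. Two given entries both vanish with probability $\frac12\cdot\frac{m/2-1}{m-1}\le\frac14$. So the number of zero rows of $Z$ has mean $m2^{-p}$ and variance at most its mean. A zero row destroys identifiability, and Chebyshev's inequality gives $m2^{-p}\le2$.

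\medskip
(d) Choose $s$ with $\|\diag(s)Z-\A w\|_F=\|\T_Zw\|$, and put $Y=\diag(\one+ts)Z$. These gains are nonzero for all but finitely many $t$, and $Y-\A(x_0+tw)=t(\diag(s)Z-\A w)$. \qed

\appendix
\section{Appendix}

We use three standard estimates. First, a standard Gaussian $N\times d$ matrix $G$ satisfies~\cite[Theorem 4.4.5]{Ver}
\begin{equation}\label{eq:norm}
\PP\{\|G\|>C(\sqrt N+\sqrt d+t)\}\le2e^{-t^2}.
\end{equation}
Second, let the $g_{jk}$, $j,k\le n$, be independent real standard normal variables and the $b_{jk}$ real numbers. Then~\cite[Theorem 3.1]{BvH}
\begin{equation}\label{eq:bvh}
\E\|(b_{jk}g_{jk})\|\le C\Big(\max_j\|b_{j\cdot}\|+\max_k\|b_{\cdot k}\|+\max_{j,k}|b_{jk}|\sqrt{\log n}\Big).
\end{equation}
Third, let the $X_k$ be independent Hermitian matrices, let $\tau>0$, and put $\Psi=\tr\exp\sum_k\log\E e^{\tau X_k}$. Then~\cite[Theorem 3.6.1]{Tropp15}
\begin{equation}\label{eq:master}
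\E\lambda_{\max}\Big(\sum_kX_k\Big)\le\tau^{-1}\log\Psi,\qquad
\PP\Big\{\lambda_{\max}\Big(\sum_kX_k\Big)\ge t\Big\}\le e^{-\tau t}\Psi .
\end{equation}

The two main external results are the following.

\begin{theorem}[{\cite[Theorem 2.3]{Tropp}}]\label{thm:tropp}
Let $W_1,\dots,W_p$ be independent copies of a random positive semidefinite $d\times d$ matrix $W$ with $\E\|W\|^2<\infty$. Let $X$ be a Hermitian Gaussian matrix with $\E X=\E W$ and $\operatorname{Var}\tr(UX)\ge\E(\tr UW)^2$ for all Hermitian $U$. Let $\tilde X$ be the sum of $p$ independent copies of $X$, and put $\sigma_*^2=\max_{\|u\|=1}\operatorname{Var}(u^*\tilde Xu)$. Then for $t\ge0$,
\[
\PP\Big\{\lambda_{\min}\Big(\sum_lW_l\Big)\le\E\lambda_{\min}(\tilde X)-t\Big\}\le2d\,e^{-t^2/(2\sigma_*^2)} .
\]
\end{theorem}

\begin{theorem}[{\cite[Section 2.1]{BBvH}}]\label{thm:free}
Let $X=X_0+\sum_jg_jX_j$, with Hermitian $d\times d$ coefficients and independent real standard normal $g_j$. Let $X_{\rm free}=X_0\otimes1+\sum_jX_j\otimes s_j$, where $(s_j)$ is a free semicircular family. With sums over $j\ge1$, put
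\[
\sigma^2=\Big\|\sum_jX_j^2\Big\|,\qquad v^2=\sup_{\|U\|_F=1}\sum_j|\tr X_jU|^2,\qquad \sigma_*^2=\sup_{\|u\|=\|w\|=1}\sum_j|u^*X_jw|^2 .
\]
With probability at least $1-e^{-t^2}$, every eigenvalue of $X$ lies within $C(\sqrt{v\sigma}\log^{3/4}d+\sigma_*t)$ of the spectrum of $X_{\rm free}$.
\end{theorem}

We need the following consequence. Least singular value bounds of this type are known from~\cite{BBvH}, and we include the short derivation.

\begin{lemma}\label{lem:smin}
Let $B$ be an $N\times d$ matrix with centered, jointly Gaussian entries. Suppose that
\[
a^2\Id\preceq\E B^*B\preceq M\,\Id,\qquad \E BB^*\preceq b^2\Id,\qquad 0<\Delta\le a-b .
\]
Suppose also that $\E|u^*Bw|^2\le\|u\|^2\|w\|^2$ and $\E|\tr(U^*B)|^2\le r\|U\|_F^2$ for all $u,w,U$. If $(rM)^{1/4}\log^{3/4}(N+d)\le c\Delta$, then $\sigma_{\min}(B)\ge\Delta/4$ with probability at least $1-e^{-c\Delta^2}$.
\end{lemma}

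\begin{proof}
Write $B=\sum_jg_jB_j$. Realize $s_j=\ell_j+\ell_j^*$ by creation operators, which satisfy $\ell_j^*\ell_k=\delta_{jk}$. Then $B_{\rm free}=S_1+S_2$, where $S_1=\sum_jB_j\otimes\ell_j$ and $S_2=\sum_jB_j\otimes\ell_j^*$. We have $S_1^*S_1\succeq a^2$ and $S_2S_2^*\preceq b^2$. Hence $B_{\rm free}^*B_{\rm free}\succeq\Delta^2$. Consider
\[
X=\begin{bmatrix}\Delta\,\Id&B\\B^*&0\end{bmatrix}.
\]
For $-\Delta/2<\lambda<\Delta$, the Schur complement of the upper left block of $X_{\rm free}-\lambda$ is
\[
-\frac{\lambda(\Delta-\lambda)+B_{\rm free}^*B_{\rm free}}{\Delta-\lambda}.
\]
It is invertible, because $\lambda(\Delta-\lambda)\ge-3\Delta^2/4$. So $X_{\rm free}$ has no spectrum in $(-\Delta/2,\Delta)$.

The parameters of $X$ satisfy $\sigma^2\le M$, $v^2\le2r$ and $\sigma_*\le1$. By Theorem~\ref{thm:free} with $t$ a small multiple of $\Delta$, the matrix $X$ has no eigenvalue in $(-\Delta/4,\Delta/4)$, with the stated probability. Then $\|Bw\|=\|X(0,w)\|\ge\Delta\|w\|/4$.
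\end{proof}

The remaining three lemmas are standard.

\begin{lemma}\label{lem:lower}
Let the $W_k$ be independent positive semidefinite $d\times d$ matrices with $\|\sum_k\E W_k^2\|\le v$. Then
\[
\PP\Big\{\lambda_{\min}\Big(\sum_kW_k\Big)\le\lambda_{\min}\Big(\sum_k\E W_k\Big)-t\Big\}\le d\,e^{-t^2/(2v)} .
\]
\end{lemma}

\begin{proof}
The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\log\E e^{-\tau W_k}\preceq-\tau\E W_k+\tau^2\E W_k^2/2$. Apply~\eqref{eq:master} to $-W_k$ with $\tau=t/v$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $z_1,\dots,z_m$ be independent $\mathcal{CN}(0,\Sigma)$ vectors in $\CC^p$, with $\Sigma\ne0$. Take $q=1$, or $q=p$ if $\Sigma$ is a multiple of the identity. For $0<\delta<1$, except with probability $e^{-\delta mq}$, fewer than $\delta m$ of the vectors satisfy $\|z_i\|^2\le\delta e^{-3}\tr\Sigma$.
\end{lemma}

\begin{proof}
Let $\tau=\delta e^{-3}$. We have $\E e^{-t\|z_i\|^2}=\det(\Id+t\Sigma)^{-1}$. Taking $t=q/(\tau\tr\Sigma)$ gives $\PP\{\|z_i\|^2\le\tau\tr\Sigma\}\le(e\tau)^q$. With $j=\lceil\delta m\rceil$, the probability that $j$ of these events occur is at most $(e/\delta)^j(e\tau)^{qj}\le e^{-qj}$.
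\end{proof}

\begin{lemma}\label{lem:signs}
For independent uniform signs $\xi_j$ and vectors $a_j$, we have $\E\|\sum_j\xi_ja_j\|^4\le3(\sum_j\|a_j\|^2)^2$. Moreover, let $\zeta_1,\dots,\zeta_p$ be independent sums of this form, with complex scalar coefficients and $\E|\zeta_l|^2=1$. If the weights $\lambda_l$ satisfy~\eqref{eq:flat}, then
\[
\PP\Big\{\sum_l\lambda_l|\zeta_l|^2\notin[1/2,2]\Big\}\le2e^{-r/24}.
\]
\end{lemma}

\begin{proof}
The fourth moment equals $(\sum_j\|a_j\|^2)^2+4\sum_{j<k}(\operatorname{Re}a_j^*a_k)^2$, which gives the first claim. The lower tail then follows from Lemma~\ref{lem:lower} with $d=1$ and $v=3/r$.

For the upper tail, $|\zeta_l|^2$ is a convex combination of squares of two real sign sums of variance one. Hence $\E e^{t|\zeta_l|^2}\le(1-2t)^{-1/2}\le4^t$ for $0\le t\le1/4$. Markov's inequality with exponent $r/4$ bounds the upper tail by $(2/e)^{r/2}\le e^{-r/24}$.
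\end{proof}

\end{document}
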